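# A short proof of the geometrization of very good 3-orbifolds of cyclic type

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

An orientable 3-orbifold looks locally like the quotient of $\mathbb R^3$ by a finite group of rotations. It is *very good* if it is the quotient of a manifold by a finite group. It is of *cyclic type* if its singular locus $\Sigma$ is non-empty and all its local groups are cyclic. For the elementary topology of orbifolds we refer to [BMP, Ch. 2, 3].

This article gives a short proof of the following case of Thurston's Orbifold Theorem, established by Boileau and Porti [BP].

**Theorem 1.** *Let $\mathcal O$ be a compact, connected, orientable, very good 3-orbifold of cyclic type. Suppose that it is irreducible, atoroidal and acylindrical, with incompressible boundary. Then $\mathcal O$ is hyperbolic, Euclidean or Seifert fibered.*

*Remark.* In the hyperbolic case we show that either $\mathcal O$ is an $I$-bundle, or the complement of its toric boundary has a hyperbolic structure with finite volume and geodesic boundary.

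**Definitions.** All 3-orbifolds and their 2-suborbifolds are smooth and orientable, with cyclic local groups, and $\pi_1$ denotes the orbifold group. Finite quotients of the sphere, disc, torus and annulus are called *spherical*, *discal*, *toric* and *annular*. A toric orbifold is a torus, a *pillow* $S^2(2,2,2,2)$, or a Euclidean *turnover* $S^2(p,q,r)$. A *discal* 3-orbifold is an orthogonal quotient of the ball. A *solid toric* orbifold is a solid torus whose core may be singular, or a ball with two trivial singular arcs of order 2.

A very good orbifold is *irreducible* if every spherical suborbifold bounds a discal one. It is *atoroidal* (resp. *acylindrical*) if every properly embedded incompressible toric (resp. annular) suborbifold is boundary parallel. It is *Euclidean* if its interior has a complete flat structure, and *hyperbolic* if its interior is the quotient of $\mathbb H^3$ by a non-elementary discrete group. A compact 3-suborbifold is *essential* if its boundary is empty or incompressible in the ambient orbifold. A *graph orbifold* is one that can be cut along toric suborbifolds, compressible or not, into Seifert and Euclidean pieces.

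Thurston announced the Orbifold Theorem in 1981. His method, the deformation of cone metrics, was carried out in [BP] for Theorem 1 and by Boileau, Leeb and Porti [BLP] in general; see also [CHK]. The later proofs, by Dinkelbach and Leeb [DL] for group actions and by Kleiner and Lott [KL] for orbifolds, rest on Perelman's construction and long-time analysis of Ricci flow with surgery.

We also prove the result from which Theorem 1 is deduced in [BP].

**Theorem 2.** *Let $\mathcal O$ be a closed, connected, orientable, irreducible, very good 3-orbifold of cyclic type such that $\mathcal O-\Sigma$ is hyperbolic. Then $\mathcal O$ has a non-empty essential 3-suborbifold which is not a product and is Euclidean, Seifert fibered, Sol, or hyperbolic of finite volume.*

We keep Thurston's plan of increasing cone angles until the metrics degenerate. From [BP] we take the outline of the non-collapsing case, and the idea of treating a collapse by removing one local model and computing a simplicial volume. The proof is shortened in four places.

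1. **Compactness becomes a corollary.** We first determine the non-compact flat limits. This needs only Bieberbach's theorem and the rays in one Dirichlet polyhedron, used as in [BLP]. A blow-up argument of the kind in [An] then gives the compactness theorem. There is no soul theorem and no estimate on tubes around $\Sigma$.
2. **One argument treats every collapse.** We remove the local model at an arbitrary singular point. Neither its type nor the limit of the angles matters.
3. **The covering is chosen at random.** Where the volume is small, three spheres of random radii rarely meet, so the Lovász Local Lemma gives a covering of multiplicity three. This replaces the construction and deformation of maps to a nerve.
4. **No path of structures is needed.** The open mapping theorem continues a limit of cone structures beyond the limit. This local form of an idea in [BP] needs neither rigidity nor curves of representations.

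The deep theorems that we quote, listed in I.3, are those that [BP] also quotes, with Dehn filling in its orbifold form. We use no result of [BP], [BLP] or [CHK], no general collapsing theorem, no hyperbolization of Haken orbifolds, and nothing that depends on Perelman's work. Unlike [BLP] and [KL], we treat only very good orbifolds of cyclic type.

Chapter I states three theorems, A, B and C. Chapter II derives Theorems 1 and 2 from Theorem A. Theorems B and C are proved in Chapter III, and Theorem A in Chapter IV.

## CHAPTER I. CONE MANIFOLDS

### 1. Basic definitions

For $\kappa\in[-1,0]$ and $\alpha\in(0,2\pi]$, take a wedge of angle $\alpha$ in the simply connected 3-space of curvature $\kappa$ and glue its faces by a rotation. The result is a *model space*. A *cone manifold* is a connected, oriented, complete length space locally isometric to model spaces of one curvature. Its *holonomy* is that of the complement of its singular locus, which we again denote by $\Sigma$.

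Cone manifolds are Alexandrov spaces, so they satisfy the Bishop–Gromov inequality [BGP]. In particular
$$\frac{\operatorname{vol}B(x,s')}{s'^3}\le 2\,\frac{\operatorname{vol}B(x,s)}{s^3}\qquad(0<s\le s'\le1).\tag{1}$$

Let $r(x)$ be the supremum of the radii $s$ for which $B(x,s)$ is isometric, center to center, to a ball of radius $s$ in a model space. The center need not lie on the axis. The function $r$ is positive, and it is 1-Lipschitz unless it is identically infinite.

Pointed cone manifolds $(Y_k,x_k)$ *converge* to $(Y,x)$ if there are embeddings $f_k$, from an exhaustion of $Y$ into $Y_k$, with the following properties: $f_k^{-1}(\Sigma)=\Sigma$; $d(f_k(x),x_k)\to0$; and the pulled-back metrics converge uniformly on compact sets and smoothly off $\Sigma$. Volumes of balls then converge. So do the holonomies, suitably conjugated and read in normal coordinates.

### 2. Sequences of cone manifolds

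Let $Q$ be a compact, connected, irreducible, very good orbifold of cyclic type whose boundary, possibly empty, consists of incompressible non-singular tori.

**Theorem A.** *If $X=\operatorname{int}Q-\Sigma$ is hyperbolic of finite volume, then either $Q$ is a graph orbifold, or it has an essential 3-suborbifold which is hyperbolic of finite volume.*

Let $0<t\le1$. A cone manifold whose angles have the form $2\pi t/n$, with $n\geq2$ an integer, becomes an orbifold when the corresponding components are given order $n$. We call it *admissible with parameter $t$* if each of its compact 3-suborbifolds embeds in $Q$. A limit of admissible cone manifolds, with parameters tending to $t>0$, is admissible with parameter $t$.

**Theorem B (flat models).** *A non-compact flat admissible cone manifold $E$ is bilipschitz diffeomorphic to an orbifold $\mathbb R^3/\Gamma$, where $\Gamma$ is a discrete group of isometries. If $\Gamma$ is finite, then $E$ is a model space. If $\Gamma$ is infinite, then the holonomy of $E$ fixes no point, and if moreover $t<1$, then $\Sigma$ is empty or a circle.*

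By Bieberbach's theorem, $\Gamma$ is virtually abelian and acts cocompactly on an affine subspace $L$. If $E$ is not a model space, then $\dim L$ is 1 or 2, so $E$ has at most quadratic volume growth. In this case we call the quotients of the closed metric neighborhoods of $L$ the *cores* of $E$. They are solid toric orbifolds or Euclidean $I$-bundles, they exhaust $E$, and any two differ by a collar.

**Theorem C (compactness).** *Let $(Y_k,x_k)$ be admissible, with parameters tending to $t>0$ and with $\inf r(x_k)>0$. Then for each $R$ the function $r$ has a positive lower bound on $B(x_k,R)$ independent of $k$, and a subsequence converges. If the limit is a model space, then $r(x_k)\to\infty$ along this subsequence.*

### 3. Results quoted

Below, $M$ is a compact, connected, orientable 3-manifold and $G$ is a finite group acting smoothly on it.

**(R1) Equivariant sphere and loop theorems** [MSY, MY]. Suppose $G$ preserves orientation. If $M/G$ is irreducible, so is $M$, and a 2-suborbifold with $\chi\le0$ is incompressible exactly when it is $\pi_1$-injective. We also use two elementary facts. A connected irreducible orbifold with a compressible toric boundary component is solid toric. A diffeomorphism between the boundaries of discal 3-orbifolds extends.

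**(R2) Haken manifolds** [JS, Jo, Th2, Ot, Wa1]. Let $M$ be irreducible with incompressible toral boundary. If $M$ has boundary or contains an incompressible torus, its JSJ tori cut it into pieces that are Seifert or hyperbolic of finite volume. An irreducible graph manifold has only Seifert JSJ pieces, and remains a graph manifold when cut along incompressible tori. We use Mostow–Prasad rigidity freely.

**(R3) Hyperbolic Dehn filling** [Th1, Ch. 5, 6], [DM].

(a) Given meridians on some cusps of a finite-volume hyperbolic manifold, the filled manifold carries hyperbolic cone metrics with any sufficiently small angles along the cores. The other cusps remain complete.

(b) Let $N$ be a compact orbifold that is hyperbolic of finite volume. Form $N_k$ by gluing solid toric orbifolds to a fixed non-empty set of boundary components, so that on each component each meridian slope occurs only finitely often. Then $N_k$ is hyperbolic of finite volume for large $k$. For manifolds, $\operatorname{vol}N_k<\operatorname{vol}N$ and $\operatorname{vol}N_k\to\operatorname{vol}N$.

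**(R4) Meeks and Scott** [MS]. Let $M$ be irreducible, with infinite $\pi_1$ and incompressible toral boundary.

(a) If $M$ is Seifert fibered, $G$ preserves a Seifert fibration or a Euclidean structure. If $M$ is Sol, $G$ preserves a Sol structure. Otherwise the JSJ family can be made $G$-invariant.

(b) Cut along the boundary of an invariant neighborhood of that family and apply (a). If $M$ is a graph manifold and $G$ preserves orientation, this gives the following alternative. Either $M/G$ is Seifert, Euclidean or Sol, or a non-empty family of incompressible toric suborbifolds, none boundary parallel, cuts it into Seifert and Euclidean pieces that are not all products.

(c) For a compact surface $S$ with $\chi(S)\le0$, a finite group action on $S\times I$ preserving $S\times\partial I$ is conjugate to a product action. Together with [Wa2], this shows that a closed connected incompressible suborbifold of $F\times I$, where $F$ is closed and $\chi(F)\le 0$, cuts it into two products.

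**(R5) Hamilton** [Ha]. If $M$ is closed and has a $G$-invariant metric with $\mathrm{Ric}\ge0$, it has a $G$-invariant metric modeled on $S^3$, $\mathbb R^3$ or $S^2\times\mathbb R$. Spherical orbifolds of cyclic type are Seifert fibered [Du].

**(R6) Simplicial volume** [Gr, So]. Suppose $M$ is closed and has an open covering of multiplicity at most 3, in which each component of each member has virtually abelian image in $\pi_1M$. Then $\|M\|=0$. If $M$ is closed and irreducible and has a hyperbolic JSJ piece, then $\|M\|>0$.

**(R7) Local Lemma** [EL]. Consider finitely many events of probability at most $p$, each mutually independent of all but at most $d\geq1$ of the others. If $4pd\le1$, then with positive probability none occurs.

## CHAPTER II. PROOF OF THEOREMS 1 AND 2

In this chapter we assume Theorem A.

### 1. Proof of Theorem 2

By Theorem A we may suppose that $\mathcal O$ is a graph orbifold. Its manifold cover is then an irreducible graph manifold. If $\pi_1\mathcal O$ is infinite, (R4b) proves Theorem 2. The remaining case is the following orbifold form of an argument of Waldhausen [Wa1]; compare the appendix of [KL].

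**Proposition 1.1.** *A closed, connected, irreducible, very good graph orbifold with finite $\pi_1$ is Seifert fibered.*

*Proof.* Every closed 2-suborbifold separates. Every toric one is compressible, hence is not a turnover. A Euclidean $I$-bundle bounded by tori or pillows is Seifert fibered: the linear parts of its group, acting on the base plane, lie in $\{\pm1,\pm\sigma\}$ for a reflection $\sigma$, and so preserve a rational direction. We can therefore choose a decomposition into Seifert pieces, with as few pieces as possible. Suppose there is more than one.

As $\pi_1$ is finite, some piece $V$ has compressible boundary, and so is solid toric. Every slope on $\partial V$ except the meridian extends to a fibration of $V$. By minimality, the fiber of the adjacent piece $P$ is the meridian of $V$. Let $B$ be the base of $P$, and let $\beta\subset\partial B$ be the image of $\partial V$. It is a circle, or an arc ending on mirrors. Call the cone points, corners and other boundary components of $B$ its *features*.

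Take a generic embedded arc from $\beta$ to $\beta$, or from $\beta$ to a mirror. Its preimage in $P$, capped with meridian discs of $V$, is spherical and bounds a discal orbifold $\Delta$. Thus every such arc separates. So $B$ is planar, and its mirrors lie on the boundary circle containing $\beta$.

Replace the part of $\Delta$ outside $V$ by a fibered collar of $\Delta\cap\partial V$. This turns $\Delta$ into a copy of the discal orbifold $\Delta\cap V$, so the ambient orbifold is unchanged. The operation erases all features on one side of the arc, and adds no piece.

If $\beta$ is an arc, each feature off its boundary circle is enclosed by an arc from $\beta$ to $\beta$. Then $\Delta$ is non-singular, so it lies on the side of that feature, and we erase it. Whether $\beta$ is an arc or a circle, any two remaining features can be separated by one of our arcs, and one of them erased.

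We end with at most one feature, and $P$ is a product or solid toric. In the first case $P\cup V$ is solid toric. In the second it is fibered by any slope different from both meridians. Both contradict minimality. ∎

### 2. Doubles

Let $\mathcal O$ be as in Theorem 1. For a union $F$ of boundary components, let $D_F$ be the double of $\mathcal O$ along $F$, with $D_\emptyset=\mathcal O$. Doubling a manifold cover shows that $D_F$ is very good. By van Kampen's theorem and (R1), $\partial\mathcal O$ is incompressible in $D_F$.

Let $Q$ be the double along all components other than non-singular tori. Let $Q'$ be the double along the components with $\chi<0$. Cutting $Q$ along its toric doubling components gives one or two copies of $Q'$.

**Lemma 2.1.** *Each $D_F$ is irreducible, and any incompressible union of toric suborbifolds can be isotoped off $F$. In particular $Q'$ is atoroidal. The exterior of $\Sigma$ in $Q$ is Seifert fibered or hyperbolic.*

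*Proof.* Isotope a spherical suborbifold, or a union as in the statement, to meet $F$ in as few curves as possible. None of the resulting pieces is discal, since $F$ is incompressible and $\mathcal O$ is irreducible. So a spherical suborbifold misses $F$, and bounds a discal orbifold in one half. A toric component meeting $F$ would be cut into incompressible annular pieces. These are parallel into $F$, and an outermost one could be pushed across. This proves the first two assertions.

The exterior of $\Sigma$ is irreducible because $Q$ is. Let $S$ be an incompressible torus in it. If $S$ is incompressible in $Q$, it is parallel to a non-singular torus of $\partial\mathcal O$, hence to a component of $\partial Q$. Otherwise $S$ compresses along a disc with one cone point, and surgery gives the boundary of a discal orbifold $\Delta$. Since $\pi_1(\Delta-\Sigma)$ is cyclic, $S$ does not lie on the side of $\Delta$. So $S$ bounds a solid torus with singular core, and is again boundary parallel in the exterior. Now apply (R2). ∎

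**Lemma 2.2.** *If $Q'$ is hyperbolic of finite volume, then $\mathcal O$ is hyperbolic, and the remark after Theorem 1 holds.*

*Proof.* We may assume $Q'\ne\mathcal O$. Delete the toric boundary and write $Q'=\mathbb H^3/\Lambda$. Let $\tilde{\mathcal O}$ be a component of the preimage of $\mathcal O$, with stabilizer $\Gamma$. Each component $S$ of $\partial\tilde{\mathcal O}$ is a plane on which its stabilizer $\Gamma_S$ acts cocompactly.

The reflection of the double has a lift fixing $S$, which normalizes $\Lambda$ and centralizes $\Gamma_S$. By rigidity, an orientation-reversing isometry centralizes $\Gamma_S$. It fixes the limit set of $\Gamma_S$, so it is the reflection in a geodesic plane $P_S$.

Now $S/\Gamma_S$ is incompressible in $\mathbb H^3/\Gamma_S\cong(P_S/\Gamma_S)\times\mathbb R$, so it separates the two ends. The side of $S$ away from $\tilde{\mathcal O}$ is thus at bounded distance from an open half-space $H_S$ bounded by $P_S$. These sides are disjoint. Hence so are the discs at infinity of the $H_S$, and so are the $H_S$ themselves.

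Put $K=(\mathbb H^3-\bigcup H_S)/\Gamma$. It differs from $\mathcal O\subset\mathbb H^3/\Gamma$ by a relatively compact set, so it has finite volume. For large $R$ its closed $R$-neighborhood $K_R$ contains $\mathcal O$, and by (R4c) the two differ by collars. Thus $\mathcal O\cong K_R$ and $\operatorname{int}\mathcal O\cong\mathbb H^3/\Gamma$. If two of the half-spaces are complementary, $K_R$ is an $I$-bundle. Otherwise $K$ has geodesic boundary and $K_R\cong K$. ∎

### 3. Proof of Theorem 1

If the exterior of $\Sigma$ in $Q$ is Seifert fibered, then $Q$ is a graph orbifold. So by Lemma 2.1 one of the two conclusions of Theorem A holds.

Suppose $Q$ has a connected essential hyperbolic suborbifold $Q_0$ of finite volume. Isotope $\partial Q_0$ off the doubling locus. Toric doubling components inside $Q_0$ are boundary parallel in it, so after shrinking $Q_0$ we may assume $Q_0\subset\operatorname{int}Q'$. Each component of $\partial Q_0$ cuts off a collar of $Q'$. This collar does not contain $Q_0$, since $\pi_1Q_0$ injects and is not virtually abelian. Hence $Q'\cong Q_0$, and Lemma 2.2 applies.

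Suppose $Q$ is a graph orbifold. If $\pi_1Q$ is finite, then $\mathcal O=Q$ is closed and Proposition 1.1 applies. Otherwise write $\mathcal O=M/G$, and let $M'$ be the corresponding cover of $Q'$. By (R2) it is a graph manifold. Since $Q'$ is atoroidal and Sol orbifolds are not, $Q'$ is Seifert or Euclidean by (R4b). This settles the case $Q'=\mathcal O$.

If $Q'\ne\mathcal O$, then $M'$ contains the incompressible doubling surface $S$, whose components have $\chi<0$. So $M'$ is not Euclidean. By (R4a) it has a Seifert fibration invariant under $G$ and the reflection in $S$. Along each component of $S$ the fibers are then everywhere tangent or everywhere transverse, and $\chi<0$ excludes tangency. So $M$ is invariantly fibered by intervals. Thus $\mathcal O$ is an $I$-bundle over a closed hyperbolic 2-orbifold, and is hyperbolic. ∎

*Remark.* As noted in [BP], acylindricity is superfluous when $\partial\mathcal O$ is toric and non-empty. By (R4a), $M$ has no JSJ tori. If it is Seifert fibered, (R4a) concludes. If it is hyperbolic, its incompressible annuli are boundary parallel, and (R4c) applied to an outermost parallelism shows that $\mathcal O$ is acylindrical.

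## CHAPTER III. FLAT MODELS AND COMPACTNESS

We prove Theorem B and deduce Theorem C from it.

### 1. The Dirichlet polyhedron

Let $E$ be a flat cone manifold with angles less than $\pi$, and let $x\in\Sigma$. The tangent cone $T_x$ is $P\times\mathbb R$, where $P$ is a two-dimensional cone. We call $P$ horizontal and $\mathbb R$ vertical. Let $D_x\subset T_x$ be the set of initial velocities of minimizing segments $[0,1]\to E$ from $x$. It is closed and star-shaped, and $\exp$ maps it onto $E$. A *face point* is a point off the axis near which $D_x$ is a half-space.

**Lemma 1.1.** *Cut $T_x$ open along any half-plane bounded by the axis. In the resulting wedge, $D_x$ is a convex, locally finite polyhedron. The map $\exp$ is injective on the interior of $D_x$, and identifies face points in pairs by a locally isometric involution.*

*Proof.* Let $v\in D_x-\{0\}$ and $y=\exp v$. A minimizing segment lies in $\Sigma$ or meets it only at endpoints. So a thin pencil of geodesics from $x$ around it, together with a small ball about $y$, develops into $T_y$. Consequently the minimizing segments from $x$ to $y$ are isolated, hence finite in number. Developing them sends $x$ to distinct points $p_1,\dots,p_m\in T_y$ of equal norm, where $p_1$ corresponds to $v$.

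For $z$ near $y$, each minimizing segment from $x$ to $z$ is close to one of these. Therefore $d(x,z)=\min_jd(p_j,z)$. So near $v$ the set $D_x$ is the Voronoi cell of $p_1$, slit along the half-plane opposite to $p_1$ if $y$ is singular and $p_1$ is off the axis.

If $y$ is singular, cut $T_y$ along this slit, or along the given half-plane when $p_1$ is on the axis. In the resulting convex wedge, $d(p_1,\cdot)$ is a Euclidean distance function, and each $d(p_j,\cdot)$ is a minimum of finitely many such functions. Thus $D_x$ is locally a finite intersection of half-spaces. A closed, connected, locally convex subset of $\mathbb R^3$ is convex.

Finally, $v$ is interior exactly when $m=1$ and there is no slit. It is a face point exactly when $y$ is non-singular and $m=2$. This gives the last assertion. ∎

### 2. Proof of Theorem B

If $E$ is non-singular or $t=1$, it is a complete Euclidean orbifold. It is then the quotient of $\mathbb R^3$ by its holonomy group [Th1, Ch. 13], and the theorem is clear. So assume $\Sigma\ne\emptyset$ and $t<1$. All angles are less than $\pi$.

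*Step 1: some $D_x$ is a product.* Let $(u,h)\in D_x$. Cut through this point and take the midpoint of its two copies. This keeps $h$ and multiplies $|u|$ by $\cos(\alpha/2)$, where $\alpha$ is the cone angle. Iterating, we get $(0,h)\in D_x$.

As $E$ is non-compact, $D_x$ contains a ray from $0$. If the ray is horizontal, cut along it. Its two copies span $P\times\{0\}$, and convexity gives $D_x=P\times I$ for an interval $I$. If the ray is not horizontal, the previous paragraph shows that $D_x$ contains half of the axis.

Suppose no point of a component $\sigma$ of $\Sigma$ has a horizontal ray. Then $\sigma$ is covered by two closed sets: the points from which it minimizes forever forwards, and those from which it does so backwards. If one set is all of $\sigma$, then $\sigma$ is a line, and so is the other. By connectedness they always meet. At a common point $x$, the polyhedron contains the axis. So $D_x=D'\times\mathbb R$, where the polygon $D'$ contains no ray and is compact.

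*Step 2: $E$ is locally a product.* The components of the set of face points are punctured horizontal cones in the first case, and vertical strips of finite width in the second. The pairing maps components isometrically onto components. In both cases it therefore respects the vertical direction.

We obtain a parallel line field outside a locally finite graph in $E$, and it extends to $E-\Sigma$. Near $\Sigma$ it is parallel to $\Sigma$, because a rotation of angle less than $\pi$ preserves no other direction. Hence the universal cover of the underlying manifold is $F\times\mathbb R$. Here $F$ is a complete, simply connected flat cone surface with at least one cone point.

*Step 3: $F$ is a cone.* Each cone point carries curvature in $(\pi,2\pi)$. By the Gauss–Bonnet and Cohn-Vossen theorems, $F$ is a sphere with three cone points or a plane with one.

In the first case the deck group acts discretely on $\mathbb R$. The stabilizer of a generic slice acts freely on it and preserves its orientation, so is trivial. The slice therefore embeds in $E$, and so in $Q$. Its orders satisfy $\sum1/n_i=1/t>1$. It is thus a spherical turnover, and bounds a discal orbifold with non-cyclic group. This is impossible.

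So $F\times\mathbb R$ is a model space. The deck group acts freely and properly on its axis, so it is trivial or generated by a screw motion. Rescaling the angular coordinate from $2\pi t/n$ to $2\pi/n$ gives all the assertions. ∎

### 3. Proof of Theorem C

**Lemma 3.1.** *Theorem C holds if $r$ is assumed to be uniformly bounded below on $B(x_k,R)$ for each $R$.*

*Proof.* This is the usual Cheeger–Gromov argument. By the Bishop–Gromov inequality, a subsequence has a pointed Gromov–Hausdorff limit $Y$. Locally $Y$ is a limit of model balls of fixed radius with angles bounded below, so it is a cone manifold.

Take a locally finite covering of $Y$ by small balls, each non-singular or centered on $\Sigma$. These are limits of similar balls in $Y_k$. Use normal coordinates on them, with the angle $\theta$ around $\Sigma$ rescaled to period $2\pi$. The transition maps come from isometries of models, so they subconverge smoothly. The coordinate identifications can then be patched by cut-off functions into embeddings $f_k$. Between singular charts the transitions have the form $(s,\theta,z)\mapsto(s,\pm\theta+a,\pm z+b)$. We patch these first, by interpolating $a$ and $b$ as functions of $z$, so that $f_k$ respects $\Sigma$.

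Suppose $Y$ is a model space. Let $B$ be a large ball, centered on the axis if there is one. The group $\pi_1(f_k(B)-\Sigma)$ is trivial or generated by a meridian. So the developing map descends to a local isometry from $f_k(B)$ to a model space. After normalization, its composition with $f_k$ tends to the identity in our charts, and is injective on a slightly smaller ball. Hence $r(x_k)\to\infty$. ∎

It remains to prove the lower bound. If it fails, then along a subsequence $\inf_{B(x_k,R)}r\to0$. Let $z_k$ maximize
$$\frac{R+1-d(x_k,z)}{r(z)}$$
on $\bar B(x_k,R+1)$, and let $m_k$ be the maximum. Then $m_k\to\infty$ and $r(z_k)\to0$. Moreover $r\ge r(z_k)/2$ on $B(z_k,m_kr(z_k)/2)$.

By Lemma 3.1, the manifolds $(r(z_k)^{-1}Y_k,z_k)$ subconverge to a flat admissible $E$. It is not a model space, since $r=1$ at the rescaled base points.

On the other hand, $B(z_k,R+2)$ contains a model ball of definite radius about $x_k$, so its volume is bounded below. The Bishop–Gromov inequality gives $\operatorname{vol}B(z_k,s)\ge cs^3$ for $s\le1$, with $c>0$ independent of $k$. So $E$ has cubic volume growth, contrary to Theorem B. ∎

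## CHAPTER IV. SEQUENCES OF HYPERBOLIC CONE STRUCTURES

We now prove Theorem A. A *$t$-structure* is a hyperbolic cone metric on $\operatorname{int}Q$ with angle $2\pi t/n$ along each component of order $n$, and a rank two cusp at each boundary torus. Put
$$t_\infty=\sup\{s\in(0,1] : \text{a $t$-structure exists for every } t\in(0,s)\}.$$
The set is non-empty by (R3a). Choose $t_k$-structures $C_k$ with $t_k<t_\infty$ and $t_k\to t_\infty$. The sequence *collapses* if $\sup_{C_k}r\to0$. Theorem A follows from Propositions 1.1 and 2.1 below. We pass to subsequences without changing notation.

### 1. The non-collapsing case

**Proposition 1.1.** *If the sequence does not collapse, then $t_\infty=1$ and $Q$ has an essential suborbifold which is hyperbolic of finite volume.*

Choose $x_k$ with $\inf r(x_k)>0$. By Theorem C, $(C_k,x_k)$ converges to a hyperbolic cone manifold $H$. Set
$$(H^\circ,Y)=(H,\operatorname{int}Q)\ \text{ if }t_\infty=1,\qquad (H^\circ,Y)=(H-\Sigma,X)\ \text{ if }t_\infty<1.$$

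**Lemma 1.2.** *$H$ has finite volume.*

*Proof.* We bound $\operatorname{vol}C_k$ by straightening; compare [Ko]. Triangulate $Q$ with $\Sigma$ in the 1-skeleton, and cone each boundary torus to an ideal vertex. Realize the simplices in $C_k$ by locally Lipschitz maps which run along vertical rays far out in the cusps.

Each simplex develops into $\mathbb H^3$, where the geodesic homotopy joins it to the straight simplex with the same vertices. These homotopies commute with isometries. So in Stokes' formula the volumes swept out by the faces cancel in pairs, while those swept out by deep cusp sections tend to zero. Thus $\operatorname{vol}C_k$ is a signed sum of volumes of a fixed number of geodesic tetrahedra, and is bounded. ∎

**Lemma 1.3.** *Removing cusp neighborhoods from $H$, and also tubes around $\Sigma$ if $t_\infty<1$, leaves a compact orbifold $N$ whose interior admits a complete hyperbolic structure of finite volume.*

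*Proof.* If $t_\infty=1$, then $H$ is a complete hyperbolic orbifold of finite volume, and this is classical. Assume $t_\infty<1$.

Suppose that singular points $y_j\in H$ go to infinity. Finite volume forces $r(y_j)\to0$. By Theorem C, $(r(y_j)^{-1}H,y_j)$ subconverges to a non-compact, singular, flat cone manifold which is not a model. By Theorem B its singular locus is a circle. So infinitely many $y_j$ lie on closed components of $\Sigma$. But $H$ is admissible, so it has no more closed components than $Q$. This contradiction shows that $\Sigma\subset H$ is compact.

Near $\Sigma$ the metric is $ds^2+\sinh^2\!s\,d\theta^2+\cosh^2\!s\,dz^2$, for $s\le s_0$. Following Kerckhoff's idea (see [Ko]), continue $\sinh$ and $\cosh$ from near $s_0$ to $(-\infty,s_0]$. Choose the continuations positive, with positive first and second derivatives, and equal to multiples of $e^s$ near $-\infty$. This gives $H^\circ$ a complete metric of finite volume and pinched negative curvature.

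By the Margulis lemma [BGS], $H^\circ$ has finitely many ends, all toral cusps. Those of $H$ were not modified, so they are hyperbolic cusps. Negative curvature makes $N$ irreducible, atoroidal and not Seifert fibered. So (R2) applies. ∎

**Lemma 1.4.** *For large $k$, adding some solid toric components of its complement to $f_k(N)$ gives an essential hyperbolic suborbifold $N_k$ of $Y$. If $t_\infty<1$, none is added, and $X-\operatorname{int}f_k(N)$ is a union of product ends.*

*Proof.* If $f_k(N)$ lay in a discal suborbifold of $Y$ infinitely often, the holonomy of $H$ would be abelian, and trivial when $t_\infty<1$. But it is a lattice if $t_\infty=1$, and it contains a rotation or a parabolic otherwise. So $Y-\operatorname{int}f_k(N)$ is irreducible.

Each of its components is therefore solid toric or has incompressible boundary. Let $N_k$ be the union of $f_k(N)$ with the solid toric ones. We may assume that these are attached along a fixed set of cusp sections.

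The holonomy in $C_k$ of a filling meridian is trivial or a rotation through $2\pi t_k/n$. If one slope were a meridian infinitely often, its holonomy in $H$ would be trivial or a rotation. But essential simple curves on a cusp section are parabolic. So by (R3b), $N_k$ is hyperbolic for large $k$. Its boundary is incompressible on both sides, so it is essential.

Let $t_\infty<1$. As $X$ is hyperbolic, each component of $\partial N_k$ cuts off a product end, which cannot contain $N_k$. Thus $\operatorname{int}N_k\cong X$, and $\operatorname{vol}N_k$ is constant. By (R3b), nothing was added. ∎

*Proof of Proposition 1.1.* If $t_\infty=1$, Lemma 1.4 concludes. Suppose $t_\infty<1$.

Since $\operatorname{Out}(\pi_1X)$ is finite, we may assume that all $f_k$ induce the same isomorphism $\pi_1N\to\pi_1X$, up to conjugacy. The holonomies $h_k$ of $C_k$ then converge to the holonomy $h_\infty$ of $H$. For a meridian $\mu_i$ of order $n_i$ in $Q$, the element $h_\infty(\mu_i)$ is a rotation through $2\pi t_\infty/n_i$. Hence the ends of $X$ at $\Sigma$ come from the tubes of $H$, and the cusps of $H$ correspond to $\partial Q$. So $H$ is a $t_\infty$-structure.

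Consider the complex analytic set of pairs $(h,t)\in\operatorname{Hom}(\pi_1X,PSL_2(\mathbb C))\times\mathbb C$ satisfying
$$\operatorname{tr}^2h(\mu_i)=4\cos^2(\pi t/n_i),\qquad \operatorname{tr}^2h(\gamma)=4,$$
where $\gamma$ runs over generators of the groups of the tori in $\partial Q$. It contains the points $(h_k,t_k)$, which tend to $(h_\infty,t_\infty)$. So the holomorphic function $t$ is not constant near $(h_\infty,t_\infty)$. By the open mapping theorem, it sends every neighborhood of this point onto a neighborhood of $t_\infty$.

Take $(h,t)$ in this set, close to $(h_\infty,t_\infty)$, with $t$ real. By the Ehresmann–Thurston principle [CEG, I.1.7], $h$ is the holonomy of a hyperbolic metric on $N$ close to the given one. On a tube boundary, $h(\mu_i)$ is a rotation through $2\pi t/n_i$, and the longitude translates along its axis. On a cusp section, the holonomy is still a lattice of parabolics. Each boundary torus therefore develops as a graph over an equidistant tube or a horosphere, and we can attach a singular tube or a cusp.

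So $t$-structures exist for all $t$ near $t_\infty$. This contradicts the definition of $t_\infty$. ∎

### 2. The collapsing case

**Proposition 2.1.** *If the sequence collapses, then $Q$ is a graph orbifold.*

Write $Q=M/G$. A *blow-up* is a limit of $(r(y_k)^{-1}C_k,y_k)$ along a subsequence. By Theorem C every sequence of points has one, and it is flat and not a model space.

Suppose first that some blow-up is compact. Then $Q$ is closed and has a flat cone metric with parameter $t_\infty$. If $t_\infty=1$, then $Q$ is Euclidean. Otherwise the lifted metric on $M$ has the form $ds^2+(t_\infty s)^2d\theta^2+dz^2$, for $s\le s_0$, near its singular locus. For small $a>0$, replace $t_\infty s$ by a smooth concave function on $[a,s_0]$, equal to $s-a$ near $a$ and to $t_\infty s$ near $s_0$. This gives a smooth invariant metric of non-negative curvature. Since $M$ is irreducible, (R5) shows that $Q$ is Euclidean or Seifert fibered.

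From now on, no blow-up is compact. Choose any points $x_k\in\Sigma$, and pass to a subsequence with blow-up $E$ and embeddings $f_k$. Fix a core $W$ of $E$ with the base point in its interior, and put $W_k=f_k(W)$.

**Lemma 2.2.** *For large $k$, the orbifold $Q-\operatorname{int}W_k$ is irreducible.*

*Proof.* Otherwise $W_k$ lies infinitely often in a discal suborbifold $\Delta$. The group $\pi_1(\Delta-\Sigma)$ is generated by a meridian. So the holonomy of $W_k-\Sigma$ consists of rotations about the developed axis through $x_k$. In the limit, the holonomy of $E$ fixes a point, contrary to Theorem B. ∎

**Lemma 2.3.** *Given $w>0$, there is $A>1$ such that the following hold for all large $k$ and all $y\in C_k$.*

(i) *$\operatorname{vol}B(y,Ar(y))\le w\,(Ar(y))^3$.*

(ii) *$B(y,Ar(y))$ lies in a connected suborbifold $U$ of diameter less than 1. Either $U$ misses $W_k$ and $\pi_1U$ is virtually abelian, or $U$ is $W_k$ with an outer collar.*

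*Proof.* Suppose (i) fails for every $A$. For each integer $j$ we find $k_j\geq j$ and $y_j\in C_{k_j}$, with $jr(y_j)\le1$, violating (i) for $A=j$. By (1), a blow-up at the $y_j$ has cubic volume growth. This contradicts Theorem B.

Now fix $A$, and suppose (ii) fails at points $y_k$ for infinitely many $k$. Take a blow-up at these points. A large core of it gives suborbifolds $U_k\supset B(y_k,Ar(y_k))$, with virtually abelian group and diameter $O(r(y_k))$. So $U_k$ must meet $W_k$, say at $z_k$.

By Theorem C, $r(y_k)=O(r(z_k))$. Since $r$ is 1-Lipschitz, $r(z_k)=O(r(x_k))$. Hence $U_k$ lies within distance $O(r(x_k))$ of $x_k$, and so in $f_k(W')$ for a fixed larger core $W'$ of $E$. Then (ii) holds with $U=f_k(W')$, a contradiction. ∎

The next lemma is proved in Section 3.

**Lemma 2.4.** *There is a universal $w_0>0$ with the following property. Let $C$ be a hyperbolic cone manifold, and let $\rho:C\to(0,1]$ be 1-Lipschitz, with $\operatorname{vol}B(x,\rho(x))\le w_0\rho(x)^3$ for all $x$. Then every compact subset of $C$ has a finite open covering of multiplicity at most 3, each member of which lies in a ball $B(x,\rho(x)/2)$.*

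*Proof of Proposition 2.1.* Apply Lemma 2.3 with $w=w_0/2$, and fix a large $k$ with $A\sup r\le1$. On $C_k$ define
$$\rho(x)=\sup_y\big(Ar(y)-d(x,y)\big).$$
This function is 1-Lipschitz, and $Ar\le\rho\le1$. By (1) and (i), it satisfies the hypothesis of Lemma 2.4. By its definition, each ball $B(x,\rho(x)/2)$ lies in some $B(y,Ar(y))$.

Choose disjoint cusp neighborhoods missing $W_k$. Remove from $C_k$ their points of depth greater than 2, and the interior of $W_k$. What remains is a copy $Z$ of $Q-\operatorname{int}W_k$. Cover $Z$ by Lemma 2.4. By (ii), each member of the induced covering of $Z$ lies in a collar of $\partial Z$, or in a suborbifold of $\operatorname{int}Z$ with virtually abelian group. Here we use that a set of diameter less than 1 reaching depth 2 stays in the cusp neighborhood.

Let $Z_0$ be a component of $Z$. It is irreducible by Lemma 2.2, and has non-empty toric boundary. If that boundary is compressible, $Z_0$ is solid toric.

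Otherwise let $M_0$ be a component of its preimage in $M$, and pull the covering back to the double $DM_0$. The multiplicity is still at most 3. Each component of each member lies in a bicollar of a torus, or in a finite cover of a suborbifold with virtually abelian group. By (R6), $\|DM_0\|=0$, so $M_0$ has no hyperbolic JSJ piece. By (R1) and (R2) it is a graph manifold, and by (R4b) $Z_0$ is a graph orbifold.

Finally $W_k$ is Seifert or Euclidean. So $Q$ is a graph orbifold. ∎

### 3. Random coverings

Statements like Lemma 2.4 go back to Gromov [Gr, §3.4]; see also [Gu, Pa]. Choosing random radii by the Local Lemma is a known technique for decomposing metric spaces [KrL, YZ]. Here we combine it with the area formula.

*Proof of Lemma 2.4.* In the given compact set, choose a maximal family $x_1,\dots,x_q$ for which the balls $B(x_i,\rho_i/100)$ are disjoint, where $\rho_i=\rho(x_i)$. By maximality and the Lipschitz condition, the balls $B(x_i,\rho_i/10)$ cover the set.

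Put $B_i=\bar B(x_i,\rho_i/5)$. If $B_i$ meets $B_j$, then $|\rho_i-\rho_j|\le(\rho_i+\rho_j)/5$, so $2/3\le\rho_j/\rho_i\le3/2$. Consequently
$$B(x_j,\rho_j/100)\subset B(x_i,\rho_i)\subset B(x_j,3\rho_j).$$
By the Bishop–Gromov inequality, each $B_i$ meets at most $m$ of the $B_j$, where $m$ is universal.

Choose radii $s_i\in[\rho_i/10,\rho_i/5]$ independently and uniformly, and let $S_i=\{x:d(x,x_i)=s_i\}$. For distinct $i,j,l$ with $B_i\cap B_j\cap B_l\ne\emptyset$, consider the event that $S_i\cap S_j\cap S_l\ne\emptyset$. It forces $(s_i,s_j,s_l)$ to lie in the image of $B_i$ under
$$x\mapsto\big(d(x,x_i),\,d(x,x_j),\,d(x,x_l)\big).$$
The three coordinates are 1-Lipschitz, so the Jacobian is at most 1 almost everywhere. By the area formula the image has measure at most $w_0\rho_i^3$. The probability of the event is therefore at most
$$\frac{1000\,w_0\rho_i^3}{\rho_i\rho_j\rho_l}\le2250\,w_0 .$$
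Each event shares an index with at most $3m^2$ others, and is independent of the rest. Take $w_0=1/(27000\,m^2)$. By (R7), the radii can be chosen so that no three of the spheres meet.

The compact sets
$$V_i=\bar B(x_i,s_i)-\bigcup_{j<i}B(x_j,s_j)$$
cover the given set. If $i<j$, then $V_i\cap V_j\subset S_i$. So a point in four of them would lie on three spheres, which is impossible. Sufficiently small neighborhoods of the $V_i$ form the required covering. ∎

This completes the proof of Theorem A, and hence of Theorems 1 and 2.

## REFERENCES

[An] M. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990).

[BGS] W. Ballmann, M. Gromov, V. Schroeder, *Manifolds of Nonpositive Curvature*, Birkhäuser, 1985.

[BLP] M. Boileau, B. Leeb, J. Porti, *Geometrization of 3-dimensional orbifolds*, Ann. of Math. 162 (2005); see also arXiv:math/0010185, §4.2.

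[BMP] M. Boileau, S. Maillot, J. Porti, *Three-Dimensional Orbifolds and their Geometric Structures*, Panoramas et Synthèses 15, 2003.

[BP] M. Boileau, J. Porti, *Geometrization of 3-orbifolds of cyclic type*, arXiv:math/9805073; expanded in Astérisque 272 (2001).

[BGP] Yu. Burago, M. Gromov, G. Perelman, *A. D. Alexandrov spaces with curvature bounded below*, Russian Math. Surveys 47 (1992).

[CEG] R. Canary, D. Epstein, P. Green, *Notes on notes of Thurston*, LMS Lecture Note Ser. 111, 1987.

[CHK] D. Cooper, C. Hodgson, S. Kerckhoff, *Three-dimensional Orbifolds and Cone-Manifolds*, MSJ Memoirs 5, 2000.

[DL] J. Dinkelbach, B. Leeb, *Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds*, Geom. Topol. 13 (2009).

[Du] W. Dunbar, *Geometric orbifolds*, Rev. Mat. Univ. Complut. Madrid 1 (1988).

[DM] W. Dunbar, R. Meyerhoff, *Volumes of hyperbolic 3-orbifolds*, Indiana Univ. Math. J. 43 (1994).

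[EL] P. Erdős, L. Lovász, *Problems and results on 3-chromatic hypergraphs and some related questions*, in Infinite and Finite Sets, North-Holland, 1975.

[Gr] M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982).

[Gu] L. Guth, *Volumes of balls in Riemannian manifolds and Uryson width*, arXiv:1504.07886.

[Ha] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982); *Four-manifolds with positive curvature operator*, ibid. 24 (1986).

[JS] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 220 (1979).

[Jo] K. Johannson, *Homotopy Equivalences of 3-Manifolds with Boundaries*, Lecture Notes in Math. 761, 1979.

[KL] B. Kleiner, J. Lott, *Geometrization of three-dimensional orbifolds via Ricci flow*, Astérisque 365 (2014).

[Ko] S. Kojima, *Deformations of hyperbolic 3-cone-manifolds*, J. Differential Geom. 49 (1998).

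[KrL] R. Krauthgamer, J. Lee, *The intrinsic dimensionality of graphs*, Combinatorica 27 (2007).

[MS] W. Meeks, P. Scott, *Finite group actions on 3-manifolds*, Invent. Math. 86 (1986).

[MSY] W. Meeks, L. Simon, S.-T. Yau, *Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature*, Ann. of Math. 116 (1982).

[MY] W. Meeks, S.-T. Yau, *The equivariant Dehn's lemma and loop theorem*, Comment. Math. Helv. 56 (1981).

[Ot] J.-P. Otal, *Le théorème d'hyperbolisation pour les variétés fibrées de dimension 3*, Astérisque 235 (1996); *Thurston's hyperbolization of Haken manifolds*, Surveys in Differential Geometry III, 1998.

[Pa] P. Papasoglu, *Uryson width and volume*, arXiv:1909.03738.

[So] T. Soma, *The Gromov invariant of links*, Invent. Math. 64 (1981).

[Th1] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton notes, 1979.

[Th2] W. Thurston, *Three dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982).

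[Wa1] F. Waldhausen, *Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II*, Invent. Math. 3, 4 (1967).

[Wa2] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

[YZ] J. Yu, X. Zhu, *Asymptotic-type dimension bounds through combinatorial approaches*, arXiv:2411.16660.
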